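\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\om}{\omega}
\newcommand{\mon}[1]{\langle #1\rangle}
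\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Components of tensor products and Beurling--Fourier algebras]
{Dimensions of components of tensor products\\ for compact Lie groups, with a Varopoulos\\ theorem for Beurling--Fourier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to constants depending only on the group, the dimensions of the largest isotypic and of the largest irreducible component in the tensor product of any two irreducible representations of a compact connected Lie group. We then decide when Beurling--Fourier algebras are isomorphic, as Banach algebras, to operator algebras. For a weakly additive weight $\om$ on the dual of any compact group this happens if and only if $\sum_\lambda d_\lambda/\om(\lambda)^{2}<\infty$, and the algebra is then isomorphic to a quotient of a uniform algebra. The critical order is $(\dim G+\rk G)/4$ for polynomial weights. We also find it for dimension weights on every compact simple Lie group; for $\SU(n)$ it is $(\lfloor n^2/4\rfloor+1)/2$.
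\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main problem}
Let $\lambda,\mu$ be irreducible representations of a compact group. \emph{How much of $\lambda\otimes\mu$ can a single component occupy?} Write $d_\nu$ for the dimension of $\nu$, write $c_{\lambda,\mu}^\nu$ for its multiplicity in $\lambda\otimes\mu$, and write $\nu\subset\lambda\otimes\mu$ if this multiplicity is positive. The shares of the isotypic components form the \emph{Littlewood--Richardson measure}
\[
P_{\lambda,\mu}(\nu)=\frac{c_{\lambda,\mu}^\nu\, d_\nu}{d_\lambda\, d_\mu}.
\]
For $U(n)$, or equivalently for $\GL(n)$, Collins, Lee and \'Sniady \cite{CLS} proved that
\begin{equation}\label{eq:CLS}
P_{\lambda,\mu}(\nu)\le C_n\left(\frac1{\lambda_1-\lambda_n}+\frac1{\mu_1-\mu_n}\right).
\end{equation}
This settled a conjecture of Ghandehari, Lee, Samei and Spronk \cite{GLSS}, and showed that certain weighted Fourier algebras of $\SU(n)$ are operator algebras.

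The bound \eqref{eq:CLS} has the right order for two symmetric powers, but for most pairs it is far from the truth. We find the right order for \emph{every} pair and every compact connected Lie group. We also find the exact range in which the weighted Fourier algebras in question are isomorphic to operator algebras.

\subsection{The main result for linear groups $\GL(n)$}
The answer depends on which gaps of the two highest weights are visible at each scale. For $t>0$ put
\[
I_t(\lambda)=\{i:\lambda_i-\lambda_{i+1}\ge t\}\subset\{1,\dots,n-1\}.
\]
Two subsets $I,J\subset\{1,\dots,n-1\}$ cut $\{1,\dots,n\}$ into intervals of lengths $a_1,\dots,a_{|I|+1}$ and $b_1,\dots,b_{|J|+1}$. Let $e_{ij}=\max(0,a_i+b_j-n)$ and
\begin{align}
r(I,J)&=\begin{cases}
0&\text{if $I$ or $J$ is empty},\\
\min(a_1,a_2,b_1,b_2)&\text{if }|I|=|J|=1,\\
n-1-\sum_{i,j}e_{ij}&\text{otherwise},
\end{cases}\label{eq:rA}\\
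\kappa(I,J)&=\binom n2-\sum_i\binom{a_i}2-\sum_j\binom{b_j}2+\sum_{i,j}\binom{e_{ij}}2.\label{eq:kA}
\end{align}
The symbol $\asymp$ means that the ratio of the two sides lies between positive constants which depend only on the groups involved.

\begin{theorem}\label{thm:GL}
Fix $n\ge2$. For all irreducible representations $\lambda,\mu$ of\/ $\GL(n)$,
\begin{align*}
\max_\nu P_{\lambda,\mu}(\nu)&\asymp\exp\left(-\int_1^\infty r\big(I_t(\lambda),I_t(\mu)\big)\,\frac{dt}t\right),\\
\max_{\nu\subset\lambda\otimes\mu}\frac{d_\nu}{d_\lambda d_\mu}&\asymp\exp\left(-\int_1^\infty\kappa\big(I_t(\lambda),I_t(\mu)\big)\,\frac{dt}t\right).
\end{align*}
\end{theorem}

The proof is given in Section \ref{sec:main}, and examples in Section \ref{sec:examples}.

\subsection{The main result for compact Lie groups}\label{subsec:general}
A tensor product is a restriction from $G\times G$ to the diagonal, and arbitrary restrictions are no harder to treat. Let $G$ be a simply connected compact Lie group and $H$ a closed connected subgroup, with Lie algebras $\fg$ and $\fh$. Any compact connected $G$ reduces to this case, because its centre acts by scalars and we may pass to a finite cover.

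Write a highest weight of $G$ as $\lambda=\sum_i\lambda^{(i)}\varpi_i$, where the $\varpi_i$ are the fundamental weights, and let $I_t(\lambda)=\{i:\lambda^{(i)}\ge t\}$. For a function $f$ on sets of indices with $f(\emptyset)=0$ put
\[
\mon\lambda^{f}=\exp\int_1^\infty f\big(I_t(\lambda)\big)\,\frac{dt}t .
\]
This is a monomial: if $\lambda^{(i_1)}\ge\lambda^{(i_2)}\ge\cdots$, it is the product of the numbers $\max(1,\lambda^{(i_k)})$ raised to the powers $f(\{i_1,\dots,i_k\})-f(\{i_1,\dots,i_{k-1}\})$.

Identify $\fg$ with its dual by an invariant inner product. Let $O_I\subset\fg$ be the $G$-orbit of $\varpi_I=\sum_{i\in I}\varpi_i$. Let $D(I)$ be the number of positive roots not orthogonal to $\varpi_I$, and let $\fs(I)$ be the centralizer in $\fh$ of a generic point of $O_I$. Writing $p(\cdot)$ for the number of positive roots of a compact Lie algebra, we set
\begin{equation}\label{eq:exponents}
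r(I)=\rk\fh-\rk\fs(I),\qquad \kappa(I)=D(I)-p(\fh)+p\big(\fs(I)\big).
\end{equation}
Finally, let $m_\lambda^\nu$ be the multiplicity of $\nu\in\widehat H$ in $\lambda|_H$, and let
\[
S(\lambda)=\{\nu:m_\lambda^\nu>0\},\qquad N(\lambda)=|S(\lambda)|,\qquad \ell(\lambda)=\sum_\nu m_\lambda^\nu .
\]

\begin{theorem}\label{thm:branching}
Uniformly over all irreducible representations $\lambda$ of $G$,
\begin{align}
\max_\nu\frac{m_\lambda^\nu d_\nu}{d_\lambda}&\asymp\frac1{N(\lambda)}\asymp\mon\lambda^{-r},\label{eq:iso}\\
\max_{\nu\in S(\lambda)}\frac{d_\nu}{d_\lambda}&\asymp\frac1{\ell(\lambda)}\asymp\mon\lambda^{-\kappa},\label{eq:irr}\\
\max_\nu m_\lambda^\nu&\asymp\mon\lambda^{\kappa-r}.\label{eq:mult}
\end{align}
\end{theorem}

For the diagonal subgroup of $G\times G$ a set of indices is a pair $(I,J)$, and $\fs(I,J)$ is the centralizer in $\fg$ of a generic pair in $O_I\times O_J$. Thus the exponents for tensor products are
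\begin{equation}\label{eq:exponents2}
\begin{aligned}
r(I,J)&=\rk\fg-\rk\fs(I,J),\\
\kappa(I,J)&=D(I)+D(J)-p(\fg)+p\big(\fs(I,J)\big).
\end{aligned}
\end{equation}

\subsection{Applications to Beurling--Fourier algebras}
Let $G$ be a compact group. A \emph{weight} is a function $\om:\widehat G\to[1,\infty)$ such that $\om(\nu)\le\om(\lambda)\om(\mu)$ whenever $\nu\subset\lambda\otimes\mu$. The \emph{Beurling--Fourier algebra} $A(G,\om)$ of \cite{LS,LST} consists of the functions
\[
f(x)=\sum_{\lambda\in\widehat G}\Tr\big(f_\lambda\,\lambda(x)\big)
\quad\text{with}\quad
\norm f_\om=\sum_\lambda\om(\lambda)\norm{f_\lambda}_1<\infty,
\]
multiplied pointwise. Here $\norm\cdot_1$ is the trace norm. The basic examples are the \emph{dimension weights} $d_\lambda^\alpha$ and, for connected Lie groups, the \emph{polynomial weights} $(1+\norm\lambda)^\alpha$, where $\alpha\ge0$ and $\norm\lambda$ is the Euclidean length of the highest weight. The latter are equivalent to the word length weights of \cite{GLSS}.

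An \emph{operator algebra} is a closed subalgebra of some $B(\mathcal H)$. A \emph{$Q$-algebra} is a quotient of a uniform algebra by a closed ideal. By Cole's theorem, $Q$-algebras are operator algebras \cite[Proposition 2.3.4]{BLM}. Varopoulos \cite{Var} showed that $\ell^1(\Z,(1+|k|)^\alpha)$ is isomorphic to a $Q$-algebra exactly when $\alpha>1/2$.

The aim of \cite{GLSS} was a non-abelian version of this theorem. That paper works with \emph{complete} isomorphisms, for which a tensor product criterion is available. It obtains operator algebras from polynomial weights when $\alpha>\dim G/2$ and, given \eqref{eq:CLS}, from dimension weights on $\SU(n)$ when $\alpha>(n^2-1)/2$. For $\SU(n)$ its negative results cover $\alpha\le(n-1)/2$ and $\alpha\le1/2$, respectively. See \cite{LSS} for related algebras.

We return to the setting of Varopoulos: from now on, \emph{isomorphic} means isomorphic as Banach algebras. Call a weight \emph{weakly additive} if there is $C$ such that $\om(\nu)\le C(\om(\lambda)+\om(\mu))$ whenever $\nu\subset\lambda\otimes\mu$.

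\begin{theorem}\label{thm:varopoulos}
For a compact group $G$ and a weakly additive weight $\om$, the following are equivalent:
\begin{enumerate}[label=\emph{(\alph*)}]
\item $A(G,\om)$ is isomorphic to a $Q$-algebra;
\item $A(G,\om)$ is isomorphic to an operator algebra;
\item $\sum_{\lambda\in\widehat G}d_\lambda/\om(\lambda)^2<\infty$.
\end{enumerate}
\end{theorem}

Note that (c) involves $d_\lambda$ rather than the Plancherel weight $d_\lambda^2$.

\begin{corollary}\label{cor:poly}
For the polynomial weight of order $\alpha$ on a compact connected Lie group $G$, each of \emph{(a)} and \emph{(b)} holds if and only if
\[
\alpha>\frac{\dim G+\rk G}4 .
\]
\end{corollary}

Dimension weights are not weakly additive in general. For them we need both the upper and the lower bound in \eqref{eq:irr}.

\begin{theorem}\label{thm:dim}
Let $G$ be a compact connected Lie group with simple Lie algebra. For the dimension weight of order $\alpha$, each of \emph{(a)} and \emph{(b)} holds if and only if
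\[
\alpha>\alpha(G):=\max_{I,J\ne\emptyset}\frac{D(I)+|I|}{2\,\kappa(I,J)} .
\]
In particular, $\alpha(\SU(n))=\frac12\big(\lfloor n^2/4\rfloor+1\big)$.
\end{theorem}

The negative halves of these statements also exclude complete isomorphisms. In the positive halves we assert only bounded ones. The proofs are in Section \ref{sec:BF}.

\subsection{Viewpoint of invariant theory and Banach space theory}
The asymptotics of multiplicities along a fixed ray of highest weights are classical \cite{Hec,Oko}. The numbers $r$ and $\kappa-r$ are the rank and the complexity of a flag variety under the action of $H_\C$, and their expression through generic stabilizers is due to Panyushev \cite{Pan93,Pan95}. What is new in Theorem \ref{thm:branching} is that it holds for all weights at once, including those whose coordinates have very different sizes. Its Lemma \ref{lem:doubling} is an elementary substitute for Okounkov's asymptotic log-concavity \cite{Oko}. A power growth estimate for tensor squares of representations of compact semisimple groups appears in \cite{LaST}.

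The positive half of Theorem \ref{thm:varopoulos} combines Davie's criterion with a multilinear Grothendieck inequality. P\'erez-Garc\'\i a \cite{PG} used this combination for the trace class under the Schur product. The negative half rests on Lemma \ref{lem:spread}, which we believe to be new. It says that multiplication by a random matrix coefficient of a large representation loses almost no Fourier norm, and spreads that norm exactly according to the Littlewood--Richardson measure.

\subsection{Organization of the paper}
Section \ref{sec:rep} collects the facts we use from representation theory. Section \ref{sec:set} describes the set $S(\lambda)$, and Section \ref{sec:main} proves Theorems \ref{thm:GL} and \ref{thm:branching}. Sections \ref{sec:necessary} and \ref{sec:sufficient} give a necessary and a sufficient condition for general weights, which are matched in Section \ref{sec:BF}. Section \ref{sec:examples} contains examples.

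\section{Representation theory of compact Lie groups}\label{sec:rep}

We keep the notation of Section \ref{subsec:general}. For a dominant weight $\nu$ of $H$ we write $\nu^{(k)}$ for its pairing with the $k$th simple coroot of $H$. For either group, the \emph{support} of a weight is the set of indices of its non-zero coordinates.

\subsection{Dimensions}
In Weyl's formula
\[
d_\lambda=\prod_{\gamma>0}\left(1+\frac{(\lambda,\gamma)}{(\rho,\gamma)}\right)
\]
the factor belonging to $\gamma$ is comparable to $\max(1,\max_i\lambda^{(i)})$, where $i$ runs over the simple roots occurring in $\gamma$. Therefore
\begin{equation}\label{eq:weyl}
d_\lambda\le d_{\lambda+\lambda'},\qquad d_{2\lambda}\le2^{p(\fg)}d_\lambda,\qquad d_\lambda\asymp\mon\lambda^D .
\end{equation}
The same holds for $H$, whose function $D$ we denote by $D_H$. A change of variables in the integral gives $\mon{2\lambda}^f=2^{f(\supp\lambda)}\mon\lambda^f$.

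\subsection{The branching semigroup}
The numbers $m_\lambda^\nu$ are the dimensions of the graded pieces of a finitely generated integral domain, namely the algebra of regular functions on $G_\C$ invariant under maximal unipotent subgroups of $G_\C$ and of $H_\C$, acting on opposite sides. See \cite{Ela}. Hence
\[
\Sigma=\{(\lambda,\nu):m_\lambda^\nu>0\}
\]
is a finitely generated semigroup. Since multiplication by a non-zero element of a domain is injective,
\begin{equation}\label{eq:semigroup}
m_{\lambda+\lambda'}^{\nu+\nu'}\ge m_\lambda^\nu\qquad\text{whenever }(\lambda',\nu')\in\Sigma .
\end{equation}

\subsection{Moment polytopes and generic points}\label{subsec:moment}
Let $\Phi:O_I\to\fh$ be the orthogonal projection, and let $\Delta_I$ be the intersection of $\Phi(O_I)$ with the positive Weyl chamber of $H$. Then $\Delta_I$ is a convex polytope, and it is the closure of
\[
\{\nu/k:k\ge1,\ \nu\in S(k\varpi_I)\}.
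\]
See \cite{Hec,GS} and Mumford's appendix to \cite{Ness}.

By a generic point we mean a point of principal orbit type for $H$. Such points form a dense open set and have conjugate stabilizers. The stabilizer of each of them acts trivially on the normal space to its orbit \cite[Chapter IV]{Bre}.

\section{The set of components}\label{sec:set}

This section is devoted to the following two estimates, which ignore multiplicities.

\begin{proposition}\label{prop:set}
We have $N(\lambda)\asymp\mon\lambda^r$ and $\max_{\nu\in S(\lambda)}d_\nu\asymp\mon\lambda^{D-\kappa}$.
\end{proposition}

The proof comes in Section \ref{subsec:proofset}, after two lemmas.

\subsection{Comparison with a progression}
Fix finitely many non-zero generators $(\lambda_g,\nu_g)$ of $\Sigma$; then every $\lambda_g$ is non-zero. Choose $\sigma_i\in S(\varpi_i)$ for each $i$. The linear map $\sigma(\lambda)=\sum_i\lambda^{(i)}\sigma_i$ satisfies $\sigma(\lambda)\in S(\lambda)$ for all dominant $\lambda$. Put
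\[
\delta_g=\nu_g-\sigma(\lambda_g),\qquad t_g=t_g(\lambda)=\min_{i\in\supp\lambda_g}\lambda^{(i)},
\]
and let $M$ be the largest coordinate of $\sum_g\lambda_g$. For $t>0$,
\begin{equation}\label{eq:tg}
t_g\ge t\iff\supp\lambda_g\subset I_t(\lambda).
\end{equation}

\begin{lemma}\label{lem:progression}
Every $\nu\in S(\lambda)$ can be written as
\[
\nu=\sum_g n_g\nu_g=\sigma(\lambda)+\sum_g n_g\delta_g
\]
with integers $0\le n_g\le t_g$. Conversely, for any integers $0\le n_g\le t_g/M$, the weight $\nu=\sigma(\lambda)+\sum_g n_g\delta_g$ belongs to $S(\lambda)$, and $\nu-\sum_g n_g\nu_g$ is dominant.
\end{lemma}

\begin{proof}
If $(\lambda,\nu)=\sum_g n_g(\lambda_g,\nu_g)$, then $n_g\le\lambda^{(i)}$ for every $i\in\supp\lambda_g$. This is the first claim. If $n_g\le t_g/M$ for all $g$, then $\sum_g n_g\lambda_g^{(i)}\le\lambda^{(i)}$ for all $i$, so $\lambda'=\lambda-\sum_g n_g\lambda_g$ is dominant. Hence $(\lambda,\nu)=(\lambda',\sigma(\lambda'))+\sum_g n_g(\lambda_g,\nu_g)$ lies in $\Sigma$.
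\end{proof}

\subsection{Generic stabilizers}
Consider the generators with $\supp\lambda_g\subset I$. Let $E(I)$ be the real span of their $\delta_g$, and let $K(I)$ be the union of the supports of their $\nu_g$. The next lemma is a form of Panyushev's formulas; we include a proof.

\begin{lemma}\label{lem:stabilizer}
We have $\dim E(I)=r(I)$ and $D_H(K(I))=D(I)-\kappa(I)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:progression} to $k\varpi_I$ and use Section \ref{subsec:moment}. We find that the affine span of $\Delta_I$ is $\sigma(\varpi_I)+E(I)$, and that the simple roots of $H$ which do not vanish identically on $\Delta_I$ are those in $K(I)$. Being non-negative on $\Delta_I$, these roots are positive on its relative interior $\Delta^\circ$. So all points of $\Delta^\circ$ have the same centralizer $L\subset H$. Its Lie algebra $\fl$ contains $E(I)$ in its centre, and
\[
\rk\fl=\rk\fh,\qquad p(\fl)=p(\fh)-D_H(K(I)).
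\]

The set $Y=\Ad(H)\Delta^\circ\cong H/L\times\Delta^\circ$ is a submanifold of $\fh$. Its tangent space at a point of $\Delta^\circ$ is $(\fh\ominus\fl)\oplus E(I)$. The set $\Phi^{-1}(Y)$ is open in $O_I$ and is mapped onto $Y$. By Sard's theorem, $\Phi$ is a submersion to $Y$ on a non-empty open $H$-invariant subset of it. This subset contains a generic point $A$ with $\Phi(A)\in\Delta^\circ$.

The image of $d\Phi$ at $A$ is the projection of $[\fg,A]$ to $\fh$. Its orthogonal complement in $\fh$ is the centralizer of $A$ in $\fh$. Therefore $\fs(I)=\fl\ominus E(I)$, which has rank $\rk\fh-\dim E(I)$ and the same number of positive roots as $\fl$. Now compare with \eqref{eq:exponents}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:set}}\label{subsec:proofset}

\begin{proof}
Order the generators by decreasing $t_g$. Let $B$ consist of those $g$ for which $\delta_g$ is not in the span of its predecessors. The vectors $\delta_b$, $b\in B$, are independent, so Lemma \ref{lem:progression} gives
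\[
N(\lambda)\ge\prod_{b\in B}\big(1+\lfloor t_b/M\rfloor\big).
\]
For the upper bound write $\delta_g=\sum_{b\in B}q_{gb}\delta_b$, where $q_{gb}=0$ unless $t_b\ge t_g$. There are only finitely many orderings, so the $q_{gb}$ belong to a finite set of rational numbers independent of $\lambda$. If $0\le n_g\le t_g$, the coefficient of $\delta_b$ in $\sum_g n_g\delta_g$ is therefore $O(t_b)$ and has a denominator dividing a fixed integer. Hence
\[
N(\lambda)\asymp\prod_{b\in B}\max(1,t_b)=\exp\int_1^\infty\big|\{b\in B:t_b\ge t\}\big|\,\frac{dt}t .
\]
By \eqref{eq:tg} and Lemma \ref{lem:stabilizer}, the cardinality under the integral equals $\dim E(I_t(\lambda))=r(I_t(\lambda))$.

Next let $\tau_k=\max\{t_g:k\in\supp\nu_g\}$, with $\max\emptyset=0$. By Lemma \ref{lem:progression}, every $\nu\in S(\lambda)$ has $\nu^{(k)}=O(\tau_k)$. The choice $n_g=\lfloor t_g/M\rfloor$ gives a component with $\nu^{(k)}\ge\lfloor\tau_k/M\rfloor$ for all $k$ simultaneously. Since $\{k:\tau_k\ge t\}=K(I_t(\lambda))$, Weyl's formula for $H$ gives
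\[
\max_{\nu\in S(\lambda)}d_\nu\asymp\exp\int_1^\infty D_H\big(K(I_t(\lambda))\big)\,\frac{dt}t=\mon\lambda^{D-\kappa}.\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{sec:main}

\subsection{Doubling the highest weight}
No component can be much larger than the average one, because a large component of $\lambda$ produces many large components of $2\lambda$.

\begin{lemma}\label{lem:doubling}
For every $\nu\in S(\lambda)$,
\[
N(\lambda)\,m_\lambda^\nu\,d_\nu\le d_{2\lambda},\qquad
\ell(\lambda)\,d_\nu\le d_{2\lambda},\qquad
N(\lambda)\,m_\lambda^\nu\le\ell(2\lambda).
\]
\end{lemma}

\begin{proof}
The weights $\nu+\nu'$ with $\nu'\in S(\lambda)$ are distinct. By \eqref{eq:semigroup} and \eqref{eq:weyl}, each of them has multiplicity at least $\max(m_\lambda^\nu,m_\lambda^{\nu'})$ in $2\lambda$, and dimension at least $d_\nu$. Sum over $\nu'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:branching}]
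From $\sum_\nu m_\lambda^\nu d_\nu=d_\lambda$, Lemma \ref{lem:doubling} and \eqref{eq:weyl} we get
\[
\frac1{N(\lambda)}\le\max_\nu\frac{m_\lambda^\nu d_\nu}{d_\lambda}\le\frac{2^{p(\fg)}}{N(\lambda)},\qquad
\frac1{\ell(\lambda)}\le\max_{\nu\in S(\lambda)}\frac{d_\nu}{d_\lambda}\le\frac{2^{p(\fg)}}{\ell(\lambda)} .
\]
Together with Proposition \ref{prop:set} and $d_\lambda\asymp\mon\lambda^D$, this proves \eqref{eq:iso} and \eqref{eq:irr}. In particular $\ell(2\lambda)\asymp\ell(\lambda)$. Since $\max_\nu m_\lambda^\nu$ lies between $\ell(\lambda)/N(\lambda)$ and $\ell(2\lambda)/N(\lambda)$, we obtain \eqref{eq:mult}.
\end{proof}

\subsection{The exponents for $\GL(n)$}
The computation below is related to the classification of dimension vectors of irreducible representations of free products of cyclic groups \cite{AL}.

\begin{proof}[Proof of Theorem \ref{thm:GL}]
Distinct components of $\lambda\otimes\mu$ remain irreducible and distinct on $\SU(n)$. So it suffices to show that for $\SU(n)$ the numbers \eqref{eq:exponents2} agree with \eqref{eq:rA} and \eqref{eq:kA}. All of them vanish if $I$ or $J$ is empty, so assume that neither is.

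Let $A,B$ be generic Hermitian matrices whose eigenspaces have dimensions $(a_i)$ and $(b_j)$. Their centralizer in $\fu(n)$ is $\fs(I,J)\oplus\fu(1)$. Decompose $\C^n$ into an orthogonal sum of subspaces irreducible under the pair $(A,B)$. The $i$th eigenspace of $A$ meets the $j$th eigenspace of $B$ in dimension $e_{ij}$. Thus the one-dimensional summands contribute $\bigoplus_{i,j}\fu(e_{ij})$ to the centralizer. Since $A$ and $B$ do not commute, there is a summand $V$ of dimension at least $2$.

The complexified normal space to the orbit of $(A,B)$ is the quotient of $\End(\C^n)$ by the sum of the commutants of $A$ and of $B$. The projection onto $V$ lies in the complexified centralizer, so by genericity its adjoint action on this quotient is zero. On $\Hom(V,W)$, where $W$ is any other summand, it acts by $-1$. Hence $\Hom(V,W)$ is spanned by maps which intertwine $A$ and maps which intertwine $B$. Writing $a_i(\cdot)$ and $b_j(\cdot)$ for eigenvalue multiplicities on a summand, we get
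\begin{align*}
\dim V\dim W&\le\sum_i a_i(V)a_i(W)+\sum_j b_j(V)b_j(W)\\
&\le\Big(\max_i a_i(V)+\max_j b_j(V)\Big)\dim W\le\dim V\dim W .
\end{align*}
The last step holds because $V$ contains no common eigenvector. So we have equality throughout. In particular, every eigenvalue of $A$ or of $B$ which occurs on $W$ has maximal multiplicity on $V$.

Suppose that some such $W$ has dimension at least $2$. Then $A$ and $B$ each have at least two eigenvalues on $W$, so both maxima are at most $\frac12\dim V$. Their sum is $\dim V$, so both equal $\frac12\dim V$. Thus $A$ and $B$ each have exactly two eigenvalues on $V$, and no other eigenvalue occurs on any summand. This means $|I|=|J|=1$.

Consequently, if $|I|+|J|\ge3$, the centralizer is $\fu(1)\oplus\bigoplus\fu(e_{ij})$. If $|I|=|J|=1$, we are dealing with two generic subspaces. They have $c=\min(a_1,a_2,b_1,b_2)$ distinct principal angles in $(0,\pi/2)$, which give $c$ inequivalent irreducible planes, and $\sum e_{ij}=n-2c$. The centralizer is then $\fu(1)^c\oplus\bigoplus\fu(e_{ij})$.

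In both cases the rank gives \eqref{eq:rA}, and $p(\fs(I,J))=\sum\binom{e_{ij}}2$. Since $D(I)=\binom n2-\sum_i\binom{a_i}2$, we also get \eqref{eq:kA}.
\end{proof}

\begin{lemma}\label{lem:lower}
If $\fg$ is simple and $I,J\ne\emptyset$, then $\kappa(I,J)\ge r(I,J)\ge1$. For $\SU(n)$ we have moreover $r(I,J)\ge|I|$.
\end{lemma}

\begin{proof}
The inequality $\kappa\ge r$ follows from $\ell\ge N$, applied to $(k\varpi_I,k\varpi_J)$ as $k\to\infty$. If $r(I,J)=0$, a generic pair $(A,B)$ centralizes a Cartan subalgebra and hence lies in it. By continuity $[O_I,O_J]=0$. This is impossible, since each orbit spans $\fg$.

For $\SU(n)$ we may assume $|I|+|J|\ge3$. Fix $i$, and suppose that exactly $k$ of the numbers $e_{ij}$ are positive. If $k\le1$, their sum is at most $a_i-1$, because $b_j<n$. If $k\ge2$, their sum is at most $ka_i+n-kn\le a_i-1$, because $a_i<n$. So $\sum_{i,j}e_{ij}\le n-|I|-1$, and \eqref{eq:rA} gives the claim.
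\end{proof}

\section{Littlewood--Richardson measure and operator algebras}\label{sec:necessary}

In this section and the next, $G$ is any compact group and $\om$ is any weight. The space of $\lambda$ is denoted by $V_\lambda$. The \emph{spectrum} of $f$ is $\{\lambda:f_\lambda\ne0\}$, and a \emph{polynomial} is a function with finite spectrum. Our goal here is the following obstruction.

\begin{proposition}\label{prop:necessary}
Let $\mu_1,\mu_2,\dots$ be distinct elements of $\widehat G$, and put
\[
\Omega(\lambda)=\liminf_{k\to\infty}\sum_\nu P_{\lambda,\mu_k}(\nu)\,\frac{\om(\nu)}{\om(\lambda)\,\om(\mu_k)} .
\]
If $A(G,\om)$ is isomorphic to an operator algebra, then $\sum_\lambda d_\lambda\,\Omega(\lambda)^2<\infty$.
\end{proposition}

It is proved in Section \ref{subsec:proofnec}.

\subsection{Multiplication by a matrix coefficient}
For unit vectors $\xi,\eta\in V_\mu$ let $g_{\xi,\eta}(x)=\langle\mu(x)\xi,\eta\rangle$, so that $\norm{g_{\xi,\eta}}_\om=\om(\mu)$. We shall use the bound
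\begin{equation}\label{eq:few}
\sum_\nu c_{\lambda,\mu}^\nu\le\sum_\nu(c_{\lambda,\mu}^\nu)^2=\int_G|\Tr\lambda(x)|^2\,|\Tr\mu(x)|^2\,dx\le d_\lambda^2,
\end{equation}
which does not depend on $\mu$.

\begin{lemma}\label{lem:spread}
Let $F$ be a polynomial, and put $h_\mu(\nu)=\sum_\lambda P_{\lambda,\mu}(\nu)\norm{F_\lambda}_1$.
\begin{enumerate}[label=\emph{(\alph*)}]
\item For every orthonormal basis $(e_i)$ of $V_\mu$ and every $\nu$,
\[
\sum_{i,j}\norm{(Fg_{e_i,e_j})_\nu}_1\ge d_\mu\,h_\mu(\nu).
\]
\item Let $\varepsilon>0$. If $d_\mu$ is large enough in terms of $F$ and $\varepsilon$, there is a unit vector $\xi\in V_\mu$ such that
\[
\sum_\nu\Big|\,\norm{(Fg_{\xi,\xi})_\nu}_1-h_\mu(\nu)\Big|\le\varepsilon .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take singular value decompositions $F_\lambda=\sum_i s_{\lambda i}v_{\lambda i}w_{\lambda i}^*$. Fix $\nu$. Choose intertwiners $Q_{\lambda a}:V_\lambda\otimes V_\mu\to V_\nu$, for $1\le a\le c_{\lambda,\mu}^\nu$, with $Q_{\lambda a}Q_{\lambda a'}^*=\delta_{aa'}1$. For $\beta=(\lambda,i,a)$, with $\lambda$ in the spectrum of $F$, put $s_\beta=s_{\lambda i}$ and define contractions $V_\mu\to V_\nu$ by
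\[
X_\beta\xi=Q_{\lambda a}(v_{\lambda i}\otimes\xi),\qquad Y_\beta\eta=Q_{\lambda a}(w_{\lambda i}\otimes\eta).
\]
Decomposing each $\lambda\otimes\mu$ gives
\begin{equation}\label{eq:product}
(Fg_{\xi,\eta})_\nu=\sum_\beta s_\beta\,(X_\beta\xi)(Y_\beta\eta)^* .
\end{equation}
The partial trace of $Q_{\lambda'a'}^*Q_{\lambda a}$ over $V_\mu$ is an intertwiner $V_\lambda\to V_{\lambda'}$. By Schur's lemma it vanishes if $\lambda\ne\lambda'$. Otherwise it is a scalar, and taking the trace shows that this scalar is $\delta_{aa'}d_\nu/d_\lambda$. Therefore
\begin{equation}\label{eq:orth}
\Tr(X_{\beta'}^*X_\beta)=\Tr(Y_{\beta'}^*Y_\beta)=\delta_{\beta\beta'}\,\frac{d_\nu}{d_\lambda}.
\end{equation}

(a) Put $x_\beta=\sum_i X_\beta e_i\otimes e_i$ and $y_\beta=\sum_j Y_\beta e_j\otimes e_j$. By \eqref{eq:product},
\[
\sum_{i,j}(Fg_{e_i,e_j})_\nu\otimes e_ie_j^*=\sum_\beta s_\beta\,x_\beta y_\beta^* .
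\]
By \eqref{eq:orth} the families $(x_\beta)$ and $(y_\beta)$ are orthogonal, and the trace norm of the right-hand side is $\sum_\beta s_\beta d_\nu/d_\lambda=d_\mu h_\mu(\nu)$. Apply the triangle inequality on the left.

(b) Let $\Gamma_X$ and $\Gamma_Y$ be the Gram matrices of $(X_\beta\xi)$ and $(Y_\beta\xi)$. By \eqref{eq:product} and polar decomposition,
\begin{equation}\label{eq:gram}
\norm{(Fg_{\xi,\xi})_\nu}_1=\big\lVert\Gamma_X^{1/2}\operatorname{diag}(s_\beta)\,\Gamma_Y^{1/2}\big\rVert_1 .
\end{equation}
Choose $\xi$ uniformly at random on the unit sphere. For a contraction $Z$ on $V_\mu$ we have $\E\langle Z\xi,\xi\rangle=\Tr Z/d_\mu$ and
\[
\E|\langle Z\xi,\xi\rangle|^2=\frac{|\Tr Z|^2+\Tr Z^*Z}{d_\mu(d_\mu+1)},
\]
so the variance is at most $1/d_\mu$. By \eqref{eq:orth}, both Gram matrices have mean $\operatorname{diag}(d_\nu/(d_\lambda d_\mu))$. At this value the right-hand side of \eqref{eq:gram} equals $h_\mu(\nu)$.

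By \eqref{eq:few}, the total number of pairs $(\nu,\beta)$ is bounded in terms of $F$ alone. So for some $\xi$, all entries of all the Gram matrices lie within $O_F(d_\mu^{-1/2})$ of their means. The right-hand side of \eqref{eq:gram} is uniformly continuous on bounded sets of positive semidefinite matrices of bounded size, and (b) follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:necessary}}\label{subsec:proofnec}

\begin{proof}
Passing to a subsequence can only increase $\Omega$. We may thus assume that $d_{\mu_k}\to\infty$, in which case we put $c=1$, or that $d_{\mu_k}$ is constant, in which case we put $c=1/d_{\mu_k}$.

Let $F$ be a polynomial and $\varepsilon>0$. We claim that for all large $k$ there is $g$ with spectrum $\{\mu_k\}$ such that
\begin{equation}\label{eq:g}
\norm g_\om=1,\qquad \norm{Fg}_\om\ge c\sum_\lambda\Omega(\lambda)\,\om(\lambda)\norm{F_\lambda}_1-\varepsilon .
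\end{equation}
In the first case take $g=g_{\xi,\xi}/\om(\mu_k)$ from Lemma \ref{lem:spread}(b). The error is controlled because $\om(\nu)/\om(\mu_k)\le\om(\lambda)$ for $\nu\subset\lambda\otimes\mu_k$. In the second case multiply the inequality of Lemma \ref{lem:spread}(a) by $\om(\nu)$, sum over $\nu$, and take the best of the $d_{\mu_k}^2$ functions $g_{e_i,e_j}/\om(\mu_k)$.

Note also that $\nu\subset\lambda\otimes\mu_k$ implies $\mu_k\subset\bar\lambda\otimes\nu$. So for large $k$ the spectrum of $Fg$ avoids any prescribed finite set.

Now let $\theta:A(G,\om)\to B(\mathcal H)$ be a homomorphism with
\[
C^{-1}\norm f_\om\le\norm{\theta(f)}\le C\norm f_\om .
\]
Fix a finite set $\Lambda\subset\widehat G$ and put $W=\sum_{\lambda\in\Lambda}d_\lambda\Omega(\lambda)^2$. Let $U_\lambda$, $\lambda\in\Lambda$, be independent uniformly random signed permutation matrices of sizes $d_\lambda$. Their entries have mean $0$ and variance $1/d_\lambda$, and are uncorrelated. Consider the random polynomial
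\[
F(x)=\sum_{\lambda\in\Lambda}\frac{\Omega(\lambda)}{\om(\lambda)}\Tr\big(U_\lambda\,\lambda(x)\big).
\]
Each matrix entry $\lambda_{ij}(\cdot)/\om(\lambda)$ has norm $1$ in $A(G,\om)$. Hence, for every unit vector $\zeta\in\mathcal H$,
\begin{equation}\label{eq:second}
\E\norm{\theta(F)\zeta}^2=\sum_{\lambda\in\Lambda}\frac{\Omega(\lambda)^2}{d_\lambda}\sum_{i,j}\Big\lVert\theta\Big(\frac{\lambda_{ij}}{\om(\lambda)}\Big)\zeta\Big\rVert^2\le C^2W .
\end{equation}

List the values of $F$ at the $q$ equally likely outcomes as $F^1,\dots,F^q$. For each of them the sum in \eqref{eq:g} equals $W$. Choose $g^1,\dots,g^q$ as in \eqref{eq:g}, one after another, so that the products $F^lg^l$ have pairwise disjoint spectra. Then $f=\sum_l g^lF^l$ satisfies $\norm f_\om\ge q(cW-\varepsilon)$. Take a unit vector $\zeta$ with $\norm f_\om\le2C\norm{\theta(f)\zeta}$. By \eqref{eq:second},
\[
cW-\varepsilon\le\frac{2C}q\sum_l\norm{\theta(g^l)\theta(F^l)\zeta}\le2C^2\,\E\norm{\theta(F)\zeta}\le2C^3\sqrt W .
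\]
Letting $\varepsilon\to0$ gives $W\le4C^6/c^2$, independently of $\Lambda$.
\end{proof}

\section{Quotients of uniform algebras}\label{sec:sufficient}

The matching sufficient condition involves products of arbitrarily many representations.

\begin{proposition}\label{prop:sufficient}
Let $|\cdot|$ and $\phi$ be non-negative functions on $\widehat G$ such that $B:=\sum_\lambda d_\lambda\phi(\lambda)^2<\infty$. Suppose there is $C$ such that
\begin{equation}\label{eq:hyp}
\frac{\om(\nu)}{\om(\pi_1)\cdots\om(\pi_m)}\le C^m\phi(\pi_2)\cdots\phi(\pi_m)
\end{equation}
whenever $m\ge2$, $\nu\subset\pi_1\otimes\dots\otimes\pi_m$ and $|\pi_1|=\max_l|\pi_l|$. Then $A(G,\om)$ is isomorphic to a $Q$-algebra.
\end{proposition}

\subsection{Two tools}
For an array $a:\{1,\dots,q\}^m\to\C$ let
\[
\norm a_\vee=\sup\Big\{\Big|\sum a(i_1,\dots,i_m)\,z^1_{i_1}\cdots z^m_{i_m}\Big|:|z^l_i|\le1\Big\}.
\]
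\emph{Davie's criterion} (\cite{Dav}; see also \cite[Chapter 18]{DJT}) says that a commutative Banach algebra is isomorphic to a $Q$-algebra if and only if there is $K$ such that
\begin{equation}\label{eq:davie}
\Big\lVert\sum a(i_1,\dots,i_m)\,x_{i_1}\cdots x_{i_m}\Big\rVert\le K^m\norm a_\vee
\end{equation}
for all $m$, $q$, $a$ and all $x_1,\dots,x_q$ in its unit ball.

The second tool is a known multilinear Grothendieck inequality (compare \cite{Blei,Ton,BPV}). We recall its proof. Here $K_G$ is Grothendieck's constant, and tensor products carry the Hilbert space norm.

\begin{lemma}\label{lem:GT}
If $X_1,\dots,X_q$ lie in the unit ball of a Hilbert space, then
\[
\sum_{i_1}\Big\lVert\sum_{i_2,\dots,i_m}a(i_1,\dots,i_m)\,X_{i_2}\otimes\dots\otimes X_{i_m}\Big\rVert\le K_G^{m-1}\norm a_\vee .
\]
\end{lemma}

\begin{proof}
By Grothendieck's theorem, the map from $\ell^1_q$ which sends the basis to $(X_i)$ has $1$-summing norm at most $K_G$. Pietsch's theorem then gives a probability measure $\mathfrak m$ on the closed polydisc such that
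\[
\Big\lVert\sum_i b_iX_i\Big\rVert\le K_G\int\Big|\sum_i z_ib_i\Big|\,d\mathfrak m(z)
\]
for all scalars $b_i$; see \cite[Chapters 1--3]{DJT}. Now let the $b_i$ be vectors in a Hilbert space. Applying this to each coordinate and using Minkowski's inequality, we get $\norm{\sum X_i\otimes b_i}\le K_G\int\norm{\sum z_ib_i}\,d\mathfrak m(z)$. Using this $m-1$ times bounds the left-hand side of the lemma by
\[
K_G^{m-1}\int\sum_{i_1}\Big|\sum_{i_2,\dots,i_m}a(i_1,\dots,i_m)\,z^2_{i_2}\cdots z^m_{i_m}\Big|\,d\mathfrak m(z^2)\cdots d\mathfrak m(z^m),
\]
and the integrand is at most $\norm a_\vee$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sufficient}}

\begin{proof}
We verify \eqref{eq:davie}, which is trivial for $m=1$. By density we may take the $x_i$ to be polynomials. Write $x_i=\sum_\lambda t_{i\lambda}y_{i\lambda}$, where $y_{i\lambda}$ has norm $1$ and spectrum $\{\lambda\}$, and $t_{i\lambda}\ge0$, $\sum_\lambda t_{i\lambda}\le1$. Passing to the indices $(i,\lambda)$ and absorbing the $t_{i\lambda}$ into $a$ does not increase $\norm a_\vee$. So we may assume that
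\[
x_i=\frac{\Tr\big(X_i\,\lambda_i(\cdot)\big)}{\om(\lambda_i)},\qquad \lambda_i\in\widehat G,\quad\norm{X_i}_1\le1 .
\]
The $X_i$ lie in the unit ball of the Hilbert space $\mathcal K=\bigoplus_\lambda\End V_\lambda$, formed with the unnormalized Hilbert--Schmidt norms.

Let $T$ be a functional of norm $1$ on $A(G,\om)$. Partition $\widehat G^m$ into $R_1,\dots,R_m$, where $R_k$ consists of the tuples for which $k$ is the first position at which $|\cdot|$ is maximal. Split the sum
\[
\sum a(i_1,\dots,i_m)\,T(x_{i_1}\cdots x_{i_m})
\]
into $m$ parts, according to the set $R_k$ which contains $(\lambda_{i_1},\dots,\lambda_{i_m})$. We estimate the part $k=1$; the others are identical after permuting the factors.

For each $i$ we define a functional $L_i$ on $\mathcal K^{\otimes(m-1)}$ block by block. On the block $\End(V_{\pi_2}\otimes\dots\otimes V_{\pi_m})$ it is zero unless $(\lambda_i,\pi_2,\dots,\pi_m)\in R_1$, and in that case
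\[
L_i(Z)=\frac{T\Big(x_i\cdot\Tr\big(Z\,(\pi_2\otimes\dots\otimes\pi_m)(\cdot)\big)\Big)}{\om(\pi_2)\cdots\om(\pi_m)} .
\]
For any finite-dimensional unitary representation $\rho$ we have
\[
\norm{\Tr(Z\rho(\cdot))}_\om\le\norm Z_1\max_{\nu\subset\rho}\om(\nu).
\]
Apply this to $X_i\otimes Z$ and use \eqref{eq:hyp}. On the given block we obtain
\[
|L_i(Z)|\le C^m\norm Z_1\prod_{l\ge2}\phi(\pi_l)\le C^m\norm Z_2\prod_{l\ge2}d_{\pi_l}^{1/2}\phi(\pi_l).
\]
Summing the squares over all blocks gives $\norm{L_i}\le C^mB^{(m-1)/2}$.

The part $k=1$ of our sum is exactly
\[
\sum_{i_1}L_{i_1}\Big(\sum_{i_2,\dots,i_m}a(i_1,\dots,i_m)\,X_{i_2}\otimes\dots\otimes X_{i_m}\Big).
\]
By Lemma \ref{lem:GT} its modulus is at most $C^m(K_G\sqrt B)^{m-1}\norm a_\vee$. Adding the $m$ parts and taking the supremum over $T$ proves \eqref{eq:davie}.
\end{proof}

\section{Proof of the results on Beurling--Fourier algebras}\label{sec:BF}

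\subsection{Weakly additive weights}

\begin{proof}[Proof of Theorem \ref{thm:varopoulos}]
The implication (a)$\Rightarrow$(b) is Cole's theorem. Let $C\ge1$ be a constant of weak additivity.

Assume (c). By induction, $\om(\nu)\le(2C)^{m-1}\max_l\om(\pi_l)$ whenever $\nu\subset\pi_1\otimes\dots\otimes\pi_m$. So Proposition \ref{prop:sufficient} applies with $|\cdot|=\om$ and $\phi=1/\om$, and (a) follows.

Assume (b). If $\widehat G$ is finite, (c) is trivial. Otherwise choose distinct $\mu_k\in\widehat G$ such that $\om(\mu_k)$ either stays bounded or tends to infinity. If $\nu\subset\lambda\otimes\mu_k$, then $\mu_k\subset\bar\lambda\otimes\nu$, and so
\[
\om(\nu)\ge\max\big(1,\ \om(\mu_k)/C-\om(\bar\lambda)\big).
\]
In either case $\Omega(\lambda)\ge c/\om(\lambda)$, with $c>0$ independent of $\lambda$. Proposition \ref{prop:necessary} gives (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poly}]
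We may assume that $G$ is non-trivial. If $\nu\subset\lambda\otimes\mu$, then $\norm\nu\le\norm\lambda+\norm\mu$, so polynomial weights are weakly additive. By Weyl's formula, the sum of $d_\lambda$ over $R\le\norm\lambda<2R$ is comparable to $R^{p(\fg)+\rk G}$ for large $R$. Thus (c) holds exactly when $2\alpha>p(\fg)+\rk G=(\dim G+\rk G)/2$.
\end{proof}

\subsection{Dimension weights}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
We view the representations of $G$ as representations of its universal cover. By Lemma \ref{lem:lower}, $\alpha(G)$ is finite.

\emph{Suppose that $\alpha>\alpha(G)$.} Put $|\lambda|=\max_i\lambda^{(i)}$ and $\kappa_*(I)=\min_{J\ne\emptyset}\kappa(I,J)$. If $|\mu|\ge|\lambda|$, then $I_t(\mu)$ is non-empty whenever $I_t(\lambda)$ is. So \eqref{eq:irr} gives
\begin{equation}\label{eq:step}
d_\nu\le C\,d_\mu\,d_\lambda\,\mon\lambda^{-\kappa_*}\qquad\text{if }\nu\subset\mu\otimes\lambda\text{ and }|\mu|\ge|\lambda| .
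\end{equation}

Let $\nu\subset\pi_1\otimes\dots\otimes\pi_m$ with $|\pi_1|$ maximal. Choose a chain $\rho_1=\pi_1$, $\rho_l\subset\rho_{l-1}\otimes\pi_l$, ending at $\rho_m=\nu$. The $\rho_l$ may be too small for \eqref{eq:step}, so we shift them. By \eqref{eq:semigroup},
\[
\rho_l+\pi_1\subset(\rho_{l-1}+\pi_1)\otimes\pi_l,\qquad\text{and}\qquad|\rho_{l-1}+\pi_1|\ge|\pi_l| .
\]
Now \eqref{eq:weyl} and \eqref{eq:step} yield
\[
d_\nu\le d_{\nu+\pi_1}\le2^{p(\fg)}d_{\pi_1}\prod_{l\ge2}C\,d_{\pi_l}\mon{\pi_l}^{-\kappa_*}.
\]
This gives \eqref{eq:hyp} with $\phi(\lambda)=\mon\lambda^{-\alpha\kappa_*}$.

Since $\alpha>\alpha(G)$, there is $\varepsilon>0$ with $D(I)-2\alpha\kappa_*(I)\le-(1+\varepsilon)|I|$ for all $I$. Therefore
\[
\sum_\lambda d_\lambda\phi(\lambda)^2\le C'\sum_\lambda\prod_i\max\big(1,\lambda^{(i)}\big)^{-1-\varepsilon}<\infty .
\]
By Proposition \ref{prop:sufficient}, the algebra is isomorphic to a $Q$-algebra.

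\emph{Suppose that $\alpha\le\alpha(G)$.} Let $(I,J)$ attain the maximum defining $\alpha(G)$. Fix an integer $z\ge1$ such that every $z\varpi_i$ is a weight of $G$, and put $\mu_k=kz\varpi_J$. Write $\ell(\lambda,\mu)=\sum_\nu c_{\lambda,\mu}^\nu$. Jensen's inequality for $x\mapsto x^{-\alpha}$ gives
\[
\sum_\nu P_{\lambda,\mu}(\nu)\Big(\frac{d_\nu}{d_\lambda d_\mu}\Big)^\alpha\ge\Big(\sum_\nu P_{\lambda,\mu}(\nu)\frac{d_\lambda d_\mu}{d_\nu}\Big)^{-\alpha}=\ell(\lambda,\mu)^{-\alpha}.
\]
For $R=2^jz$, let $\Lambda_R$ be the set of weights with support $I$ whose non-zero coordinates are multiples of $z$ lying in $[R,2R)$. These sets are disjoint, and $|\Lambda_R|\asymp R^{|I|}$. For $\lambda\in\Lambda_R$ and $kz\ge2R$, \eqref{eq:weyl} and \eqref{eq:irr} give
\[
d_\lambda\asymp R^{D(I)},\qquad\ell(\lambda,\mu_k)\asymp R^{\kappa(I,J)} .
\]
Hence, with $c>0$ independent of $R$,
\[
\sum_{\lambda\in\Lambda_R}d_\lambda\,\Omega(\lambda)^2\ge c\,R^{|I|+D(I)-2\alpha\kappa(I,J)}\ge c .
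\]
The sum over $j$ diverges. By Proposition \ref{prop:necessary}, the algebra is not isomorphic to an operator algebra.

\emph{The value for $\SU(n)$.} We have $D(I)\le\sum_{i\in I}D(\{i\})\le|I|\lfloor n^2/4\rfloor$, while $\kappa(I,J)\ge|I|$ by Lemma \ref{lem:lower}. So $\alpha(\SU(n))\le\frac12(\lfloor n^2/4\rfloor+1)$. Equality holds for $I=\{\lfloor n/2\rfloor\}$ and $J=\{1\}$, where \eqref{eq:kA} gives $\kappa(I,J)=1$.
\end{proof}

\section{Saturation of the earlier bound and examples}\label{sec:examples}

By Theorem \ref{thm:branching} and Lemma \ref{lem:lower}, non-trivial representations of any simple group satisfy
\[
P_{\lambda,\mu}(\nu)\le\frac{C}{\min(|\lambda|,|\mu|)},\qquad|\lambda|=\max_i\lambda^{(i)} .
\]
This recovers \eqref{eq:CLS} and extends it to all types. For $\GL(n)$ we can also see when \eqref{eq:CLS} is saturated. By \eqref{eq:rA} and Lemma \ref{lem:lower}, $r(I,J)=1$ exactly when $I$ and $J$ are singletons and one of them is $\{1\}$ or $\{n-1\}$. Any other pair of non-empty sets, if it persists over a range of scales $T\le t\le RT$ with $T\ge1$, improves \eqref{eq:CLS} by at least a factor of order $R$.

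As a first example take $\GL(3)$. Let $x\ge x'$ be the two gaps of $\lambda$ and $y\ge y'$ those of $\mu$, each replaced by $1$ if it is $0$. Put $u=\min(x,y)$, $v=\min(u,\max(x',y'))$ and $w=\min(x',y')$. Then
\[
\max_\nu P_{\lambda,\mu}(\nu)\asymp\frac1{uv},\qquad
\max_{\nu\subset\lambda\otimes\mu}\frac{d_\nu}{d_\lambda d_\mu}\asymp\frac1{uvw},\qquad
\max_\nu c_{\lambda,\mu}^\nu\asymp w .
\]
For $\lambda=\mu=(2N,N,0)$ the largest isotypic component thus has dimension of order $N^4$. (The order $N^5$ given in \cite[Section 6]{CLS} is too large.) In $\GL(n)$, if all gaps of $\lambda$ and $\mu$ are comparable to $N$, the two relative dimensions have orders $N^{-(n-1)}$ and $N^{-\binom n2}$.

As a second example take the exceptional group $G_2$. Here $p(\fg)=6$, and $D$ equals $5$ on singletons and $6$ on the full set. If $|I|=1$, then $\kappa(I,J)\ge4$ by \eqref{eq:exponents2}, so the ratio in Theorem \ref{thm:dim} is at most $3/4$. If $|I|=2$, then $\fs(I,J)$ is abelian and $\kappa(I,J)=D(J)$, so the largest ratio is $4/5$. Hence $\alpha(G_2)=4/5$. Johnson's algebra $A_\gamma(G)$ of \cite{Joh}, which belongs to the dimension weight of order $1$, is therefore isomorphic to a $Q$-algebra for $G=G_2$. For $G=\SU(n)$, $n\ge2$, it is not isomorphic to any operator algebra, and $\SU(2)$ lies exactly at the critical order.

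\begin{thebibliography}{GLSS15}

\bibitem[AL03]{AL} J.~Adriaenssens and L.~Le Bruyn, \emph{Local quivers and stable representations}, Comm. Algebra 31 (2003).

\bibitem[BL04]{BLM} D.~P.~Blecher and C.~Le Merdy, \emph{Operator algebras and their modules: an operator space approach}, Oxford University Press, 2004.

\bibitem[Ble79]{Blei} R.~C.~Blei, \emph{Multidimensional extensions of the Grothendieck inequality and applications}, Ark. Mat. 17 (1979).

\bibitem[BPV04]{BPV} F.~Bombal, D.~P\'erez-Garc\'\i a and I.~Villanueva, \emph{Multilinear extensions of Grothendieck's theorem}, Q. J. Math. 55 (2004).

\bibitem[Bre72]{Bre} G.~E.~Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[CL\'S14]{CLS} B.~Collins, H.~H.~Lee and P.~\'Sniady, \emph{Dimensions of components of tensor products of the linear groups representations with applications to Beurling--Fourier algebras}, Studia Math. 220 (2014); arXiv:1210.6907.

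\bibitem[Dav73]{Dav} A.~M.~Davie, \emph{Quotient algebras of uniform algebras}, J. London Math. Soc. (2) 7 (1973), 31--40.

\bibitem[DJT95]{DJT} J.~Diestel, H.~Jarchow and A.~Tonge, \emph{Absolutely summing operators}, Cambridge University Press, 1995.

\bibitem[Ela92]{Ela} A.~G.~Elashvili, \emph{Invariant algebras}, in: Lie groups, their discrete subgroups, and invariant theory, Adv. Soviet Math. 8, Amer. Math. Soc., 1992.

\bibitem[GLSS15]{GLSS} M.~Ghandehari, H.~H.~Lee, E.~Samei and N.~Spronk, \emph{Some Beurling--Fourier algebras on compact groups are operator algebras}, Trans. Amer. Math. Soc. 367 (2015); arXiv:1208.4835.

\bibitem[GS82]{GS} V.~Guillemin and S.~Sternberg, \emph{Convexity properties of the moment mapping}, Invent. Math. 67 (1982).

\bibitem[Hec82]{Hec} G.~J.~Heckman, \emph{Projections of orbits and asymptotic behavior of multiplicities for compact connected Lie groups}, Invent. Math. 67 (1982).

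\bibitem[Joh94]{Joh} B.~E.~Johnson, \emph{Non-amenability of the Fourier algebra of a compact group}, J. London Math. Soc. (2) 50 (1994).

\bibitem[LaST21]{LaST} M.~Larsen, A.~Shalev and P.~H.~Tiep, \emph{Representations and tensor product growth}, arXiv:2104.11716.

\bibitem[LS12]{LS} H.~H.~Lee and E.~Samei, \emph{Beurling--Fourier algebras, operator amenability and Arens regularity}, J. Funct. Anal. 262 (2012); arXiv:1009.0094.

\bibitem[LSS14]{LSS} H.~H.~Lee, E.~Samei and N.~Spronk, \emph{$p$-Fourier algebras on compact groups}, arXiv:1411.2336.

\bibitem[LST12]{LST} J.~Ludwig, N.~Spronk and L.~Turowska, \emph{Beurling--Fourier algebras on compact groups: spectral theory}, J. Funct. Anal. 262 (2012); arXiv:1103.4063.

\bibitem[Nes84]{Ness} L.~Ness, \emph{A stratification of the null cone via the moment map}, with an appendix by D.~Mumford, Amer. J. Math. 106 (1984).

\bibitem[Oko96]{Oko} A.~Okounkov, \emph{Brunn--Minkowski inequality for multiplicities}, Invent. Math. 125 (1996).

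\bibitem[Pan93]{Pan93} D.~I.~Panyushev, \emph{Complexity and rank of double cones and tensor product decompositions}, Comment. Math. Helv. 68 (1993).

\bibitem[Pan95]{Pan95} D.~I.~Panyushev, \emph{Reductive group actions on affine varieties and their doubling}, Ann. Inst. Fourier 45 (1995), 929--950.

\bibitem[PG06]{PG} D.~P\'erez-Garc\'\i a, \emph{The trace class is a $Q$-algebra}, Ann. Acad. Sci. Fenn. Math. 31 (2006), 287--295.

\bibitem[Ton78]{Ton} A.~Tonge, \emph{The von Neumann inequality for polynomials in several Hilbert--Schmidt operators}, J. London Math. Soc. (2) 18 (1978).

\bibitem[Var72]{Var} N.~Th.~Varopoulos, \emph{Some remarks on $Q$-algebras}, Ann. Inst. Fourier 22 (1972).

\end{thebibliography}

\end{document}
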